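\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Birational unboundedness of isolated $\Q$-Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a birationally unbounded set of $\Q$-Fano sixfolds of Picard number one, none of which deforms or degenerates to another log terminal Fano variety. Thus $\Q$-Fano varieties are not birationally bounded even up to deformation.
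\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. For singularities of pairs we follow \cite{KM}.

\begin{definition}
A \emph{Fano variety} is a projective variety $X$ with log terminal singularities and $-K_X$ ample. It is \emph{$\Q$-Fano} if it is also $\Q$-factorial. A \emph{Fano family} is a flat projective morphism $\mathcal X\to T$ to a smooth connected curve, such that $K_{\mathcal X}$ is $\Q$-Cartier and all fibres are Fano varieties.

Being closed fibres of one Fano family generates the relation of \emph{deformation equivalence}. We call $X$ \emph{isolated} if every Fano variety deformation equivalent to $X$ is isomorphic to $X$.
\end{definition}

An isolated Fano variety thus has no deformations and no degenerations. Our result is the following.

\begin{theorem}\label{main}
Let $n\geq 6$ and $n\equiv 2\pmod 4$. The class of isolated $\Q$-Fano $n$-folds with Picard number one is birationally unbounded.
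\end{theorem}

Boundedness is meant in the following sense.

\begin{definition}
A class of varieties is \emph{birationally bounded} if its members are birational to fibres of a single morphism between schemes of finite type over $k$.
\end{definition}

\begin{corollary}\label{cor}
For these $n$, no birationally bounded class contains a member of every deformation class of Fano $n$-folds.
\end{corollary}

Birkar \cite{Bir2} proved the conjecture of Borisov, Alexeev and Borisov that $\epsilon$-log canonical Fano varieties of a given dimension are bounded. It is natural to ask what finiteness remains without $\epsilon$. Lin \cite{Lin} showed that $\Q$-Fano threefolds of Picard number one are birationally unbounded, and Okada \cite{Ok} did the same in dimension at least six. Both authors take general members of families of weighted hypersurfaces. This leaves open the possibility that birational complexity is produced only by moving in moduli, so that every deformation class has a birationally simple member.

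\begin{remark}
This is what happens in Lin's examples. They are hypersurfaces of degree $2j+1$ in $\PP(1,1,1,j,j)$, and they degenerate to
\[
x_0y^2+x_1z^2+x_2yz=x_0^{2j+1}.
\]
The punctured affine cone has compound Du Val singularities, so this is a Fano variety. It is rational, since the equation is linear in $x_1$.
\end{remark}

Corollary \ref{cor} rules out that possibility. Our examples have only quotient singularities. Their global log canonical thresholds are at least $1$ (Lemma \ref{alpha}), so they are K-stable by \cite{OS}. In this respect they are extremal, because Fano varieties of a given dimension with threshold greater than $1$ are bounded \cite{Bir1}. We do not settle the remaining dimensions $n\geq 3$, and we make no claim about stable birational equivalence.

The examples are quotients of $Z\times Z$, where $Z$ is a weighted hypersurface birational to a conic bundle with Fermat discriminant. The group acts diagonally, twisted by an automorphism. This way of obtaining rigid varieties goes back to Beauville's surfaces; see \cite{BC}. It does not produce a single conic bundle with large discriminant, so Sarkisov's theorem \cite{Sar}, on which Lin's proof rests, does not apply. Instead, a double cover of our variety is fibred in products of two conics, and it is the sum of the two discriminants that is large. In Section 3 we prove an inequality of Sarkisov type for such fibrations by writing down pluricanonical forms. In Section 4 this gives a lower bound for $(K+2M)\cdot M^{n-1}$, valid for every very ample divisor $M$ on every smooth model.

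\section{Some examples of isolated $\Q$-Fano varieties}

Fix an odd integer $m\geq 3$ and put $n=2m$. Choose primes $p>q>4m$ and put $r=pq$ and $d=2r$. Note that $\gcd(m,d)=1$. Choose an integer $c$ with
\[
c\equiv 1\pmod{2p},\qquad c\equiv -1\pmod q .
\]
Consider the quasi-smooth $m$-fold
\[
Z=\{xy=u_1^d+\dots+u_m^d\}\subset \PP(1^m,r,r).
\]
We have $-K_Z=\OO_Z(m)$. The singular locus of $Z$ consists of two points $z^+,z^-$ of type $\frac1r(1,\dots,1)$, given by $u=0$. The affine cone over $Z$ is an isolated hypersurface singularity of dimension at least four. It is therefore factorial, and $Z$ has Picard number one.

Let
\[
A=\{(\zeta_1,\dots,\zeta_m)\in\mu_d^m : \zeta_1\cdots\zeta_m=1\},\qquad \Gamma=A\rtimes S_m .
\]
The group $A$ scales the $u_i$ and fixes $x$ and $y$. The group $S_m$ permutes the $u_i$, and odd permutations also exchange $x$ and $y$. This defines an action of $\Gamma$ on $Z$, under which odd permutations exchange $z^+$ and $z^-$. The projection $Z\dashrightarrow\PP^{m-1}$ is equivariant. The action on $\PP^{m-1}$ is faithful because $\gcd(m,d)=1$.

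Let $\theta$ be the automorphism of $\Gamma$ which is $a\mapsto a^c$ on $A$ and the identity on $S_m$. It is an involution.

\begin{definition}
Let $\gamma\in\Gamma$ act on $Y=Z\times Z$ by $(\gamma,\theta\gamma)$. The exchange of factors $\tau$ normalises this action. Put
\[
G=\Gamma\rtimes\langle\tau\rangle,\qquad X=X_{p,q}=Y/G .
\]
\end{definition}

The group $G$ also acts faithfully on $P=\PP^{m-1}\times\PP^{m-1}$. We denote the coordinates on the two factors by $u_i$ and $u_i'$.

\begin{lemma}\label{sing}
The map $Y\to X$ is \'etale in codimension one, and $X$ is a $\Q$-Fano $n$-fold with quotient singularities and Picard number one. There is an open set $U\subset X$, with complement of codimension at least three, whose singularities are \'etale locally $\frac1r(1,c)\times\A^{n-2}$.
\end{lemma}

\begin{proof}
Suppose that $1\neq\gamma\in\Gamma$ fixes a prime divisor of $Z$ pointwise. The projection to $\PP^{m-1}$ has one-dimensional fibres. So the divisor lies over a hyperplane, on which the matrix of $\gamma$ is a scalar $s$. The preimage of a hyperplane in $Z$ is irreducible, and $x/y$ is not constant on it. Hence the permutation underlying $\gamma$ is even, and $s^r=1$. A monomial matrix with even permutation and an eigenvalue of multiplicity $m-1$ is diagonal. Thus, up to order, $\gamma=(s^{1-m},s,\dots,s)$ with $s\in\mu_r$. The divisor is $H_i=\{u_i=0\}$ for some $i$, and the normal eigenvalue is $s^{-m}$.

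A nontrivial element of $\Gamma$ acts nontrivially on both factors of $Y$. The fixed locus of an element of $G\setminus\Gamma$ lies in the graph of an automorphism of $Z$, so it has codimension at least $m$. Therefore no fixed locus has codimension one. The only components of codimension two are the $H_i\times H_i$, where the generic stabiliser is $\mu_r$ with normal weights $(1,c)$. The singular locus of $Y$ has codimension $m\ge 3$. Finally, $\tau$ exchanges the two generators of $\Pic(Y)\otimes\Q$. All the assertions follow.
\end{proof}

We first exclude deformations. The use of depth in the next proof is due to Schlessinger \cite{Sch}.

\begin{lemma}\label{rigid}
Let $\mathcal X\to T$ be a Fano family with $\mathcal X_0\cong X$ for some $0\in T$. After a finite surjective base change, $\mathcal X$ and $X\times T$ have isomorphic generic fibres.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the smooth stack obtained by dividing the punctured cone over $Z$ by $\mathbb G_m$. We have $H^i(\mathcal Z,\OO(j))=0$ for $i=1,2$ and all $j$. The Euler and normal sequences therefore identify $H^1(\mathcal Z,T_{\mathcal Z})$, equivariantly, with the degree $d$ part of the Jacobian ring
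\[
k[u_1,\dots,u_m]/(u_1^{d-1},\dots,u_m^{d-1}).
\]
A monomial is $A$-invariant only if its exponents are congruent to each other modulo $d$. For a nonzero monomial of this ring they are then equal, which is impossible in degree $d$ as $m\nmid d$. By the K\"unneth formula, $H^1(\mathcal Z\times\mathcal Z,T)^G=0$.

Removing a closed set of codimension at least three does not change $H^1$ of a vector bundle on a smooth stack. The sheaf $T_U$ is the direct image of the tangent bundle of $[\mathcal Z\times\mathcal Z/G]$ over $U$. Hence $H^1(U,T_U)=0$.

Let $\mathcal U\to U$ be the stack of index one covers (see \cite{AH}). Near a singular point it is
\[
[\{\xi\eta=w^q\}/\mu_p]\times\A^{n-2},
\]
where $\xi,\eta,w$ have weights $q,q,2$. Over the functions on $\A^{n-2}$, the module $\mathcal Ext^1(\Omega_{\mathcal U},\OO)$ has a basis given by the deformations $\xi\eta=w^q+\epsilon w^j$, $0\le j\le q-2$. Their weights are $2(j-q)$, and none is divisible by $p$, since $p>q$. So this sheaf has no sections. The direct image of $T_{\mathcal U}$ is $T_U$, and we conclude that $\operatorname{Ext}^1(\Omega_{\mathcal U},\OO)=0$. Thus all infinitesimal deformations of $\mathcal U$ are trivial.

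By inversion of adjunction $\mathcal X$ is log terminal. Hence the sheaves $\OO(jK_{\mathcal X})$ are Cohen--Macaulay \cite[5.25]{KM} and restrict to $\OO(jK_X)$. Let $X_l$ be the restriction of $\mathcal X$ to the $l$-th infinitesimal neighbourhood $T_l$ of $0$. It follows that $X_l|_U$ is the coarse space of a deformation of $\mathcal U$, so $X_l|_U\cong U\times T_l$. As $X_l$ is Cohen--Macaulay, its structure sheaf is the direct image of its restriction to $U$. Therefore $X_l\cong X\times T_l$.

These isomorphisms respect the pluri-anticanonical polarisations, because $H^1(X,\OO_X)=0$. The scheme of polarised isomorphisms between $\mathcal X$ and $X\times T$ is of finite type over $T$, and it has a section over every $T_l$. So it dominates $T$, which proves the lemma.
\end{proof}

To exclude degenerations we use the following theorem of Ambro and Fujino \cite[Theorems 9.1 and 11.1]{Fuj}.

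\begin{theorem}\label{AF}
Let $(V,\Delta)$ be a projective log canonical pair with $\Delta\geq0$. An intersection of log canonical centres is a union of log canonical centres. If $W$ is a reduced union of log canonical centres and $L$ is a Cartier divisor with $L-(K_V+\Delta)$ ample, then $H^0(V,L)\to H^0(W,L)$ is surjective and $H^i(W,L)=0$ for $i>0$.
\end{theorem}

If $-(K_V+\Delta)$ is ample we may take $L=0$. Then any two log canonical centres meet, so there is at most one minimal centre. The method of the next proof is familiar from the study of exceptional quotient singularities \cite{CS2}.

\begin{lemma}\label{alpha}
If $D\sim_\Q -K_X$ is effective and $0\le t<1$, then $(X,tD)$ is klt.
\end{lemma}

\begin{proof}
Suppose not. Let $D_Y$ be the pullback of $D$ to $Y$, and choose $t<1$ so that $(Y,tD_Y)$ is log canonical but not klt. Its minimal centre is unique, hence $G$-invariant. An odd permutation exchanges the disjoint sets $\{z^\pm\}\times Z$, and likewise $Z\times\{z^\pm\}$. So the centre is not contained in the singular locus of $Y$.

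Blow up $z^\pm$ to obtain a conic bundle $\tilde Z\to\PP^{m-1}$ with $\tilde Z$ smooth. The two exceptional divisors have log discrepancy $m/r<1$. Let $\tilde Y=\tilde Z\times\tilde Z$, and let $K_{\tilde Y}+\Delta$ be the pullback of $K_Y+tD_Y$. Then $\Delta\geq0$. The strict transform $W$ of the minimal centre is a log canonical centre of $(\tilde Y,\Delta)$. Let $\overline W\subset P$ be its image.

On a general fibre $\PP^1\times\PP^1$ of $\tilde Y\to P$, the pullback of $D_Y$ has bidegree $(2m/r,2m/r)$. At the points of such a fibre outside the exceptional locus, the multiplicity of $\Delta$ is therefore at most $4m/r<1$, and the pair is klt. Hence $\overline W\neq P$.

Let $H$ be the pullback of $\OO_P(1,1)$. Since $\tilde Y\to P\times Y$ is finite, $jH-(K_{\tilde Y}+\Delta)$ is ample for $j\geq1$. By Theorem \ref{AF}, the Hilbert function of $\overline W$ equals $\chi(W,jH)$ for all $j\geq 1$. So $h^0(P,\mathcal I_{\overline W}(j,j))$ is given for all $j\ge1$ by a polynomial of degree $2m-2$. It is nonzero for some $j\le 2m-1$.

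For this $j$, distinct monomials of bidegree $(j,j)$ have distinct characters under $A$. Indeed, suppose that the quotient $u^a u'^{\,b}$ of two of them is invariant. Then the numbers $a_i+cb_i$ are congruent to each other modulo $d$. Their sum is zero and $\gcd(m,d)=1$, so they are divisible by $d$. Thus $p\mid a_i+b_i$ and $q\mid a_i-b_i$. Since $|a_i|,|b_i|<2m$, this forces $a=b=0$.

The ideal of $\overline W$ therefore contains a monomial. Being irreducible, $\overline W$ lies in a coordinate hyperplane of one factor of $P$. Being invariant under $S_m$, it lies in all $m$ of them, which is absurd.
\end{proof}

\begin{proposition}\label{isolated}
The variety $X$ is isolated.
\end{proposition}

\begin{proof}
The argument is a standard one; compare \cite{Cor1}, \cite{CS1}. Let $X'$ be a closed fibre of a Fano family $\mathcal X\to T$ in which $X$ occurs. By Lemma \ref{rigid} we may assume that $\mathcal X$ and $X\times T$ have the same generic fibre. We work near the point of $T$ under $X'$, and write $X$ for the fibre of $X\times T$ over that point.

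If $X$ and $X'$ define the same valuation, the two families are isomorphic in codimension one. They are then isomorphic, as both are anticanonically polarised.

Suppose that the valuations differ. The pair $(\mathcal X,X')$ is plt, so $X$ has log discrepancy $a>0$ with respect to it. Choose an effective $D'\sim_\Q-K_{\mathcal X}$ not containing the centre of $X$, and let $D$ be its strict transform on $X\times T$. Then $(\mathcal X,X'+D')$ is crepant to $(X\times T,(1-a)X+D)$. So $X'$ has log discrepancy $-a$ with respect to $(X\times T,X+D)$. By inversion of adjunction, $(X,tD|_X)$ is not klt for $t<1$ close to $1$. As $D|_X\sim_\Q-K_X$, this contradicts Lemma \ref{alpha}.
\end{proof}

\section{Pluricanonical forms on products of conics}

Let $R$ be a finitely generated field over $k$. By a \emph{valuation} of $R$ we mean $v=e\cdot\ord_E$, where $e\in\Q_{>0}$ and $E$ is a prime divisor on a normal model. Its residue field is written $\kappa(v)$. A \emph{form} on $R$ is a formal root $\Omega=\eta^{1/j}$ of a nonzero rational $j$-canonical form $\eta$. We put $\dv\Omega=\frac1j\dv\eta$ and
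\[
a_\Omega(v)=e\,(1+\ord_E\Omega).
\]
This is the log discrepancy with respect to $-\dv\Omega$; compare the weight functions of \cite{MN}. By the Hurwitz formula, $a_\Omega(v)$ is unchanged if we pull $\Omega$ back to a finite extension of $R$ and extend $v$ without rescaling. The restriction of $v$ to a subfield is either trivial or again a valuation. In the second case the extension of residue fields has the same transcendence degree as the extension of fields.

Let $Q$ be a smooth conic over a finitely generated field $L\supset k$. A \emph{relative form} $\omega$ is a formal root of a nonzero rational pluricanonical form on $Q$. Call a valuation $v$ of $L(Q)$ \emph{vertical} if it is nontrivial on $L$, and then put
\[
v(\omega)=a_{\omega\Omega}(v)-a_\Omega(v|_L),
\]
where $\Omega$ is any form on $L$. This does not depend on $\Omega$, and it is compatible with algebraic extensions of $L$.

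After a finite extension of $L$, a vertical valuation is the Gauss valuation for some coordinate $z$ on $Q\cong\PP^1$. Then $v(dz)=0$. Indeed, take $t\in L$ with $v(t)\ne0$, and units $x_i\in L$ whose residues form a transcendence basis of $\kappa(v|_L)$. Then $\frac{dt}t\wedge\bigwedge dx_i$ and $\frac{dt}t\wedge\bigwedge dx_i\wedge dz$ both have log discrepancy zero.

For distinct points $z_i,z_j\in Q(\bar L)$, let $\omega_{ij}$ be the differential with simple poles of residues $1$ and $-1$ at $z_i$ and $z_j$. In a Gauss coordinate for $v$ it is $(z_i-z_j)\,dz/(z-z_i)(z-z_j)$. Hence
\begin{equation}\label{dist}
v(\omega_{ij})\geq 0,\qquad
v(\omega_{ij})=\begin{cases}0&\text{if $z_i$ and $z_j$ have different reductions,}\\ v(z_i-z_j)&\text{if $v(z_i),v(z_j)\geq0$.}\end{cases}
\end{equation}

Let $D$ be an effective $\Q$-divisor of degree $2$ on $Q$, and write $D_{\bar L}=\sum d_iz_i$ with distinct $z_i$. A \emph{system of weights} is a symmetric array $w_{ij}\in\Q_{\geq0}$ with $w_{ii}=0$ and $\sum_jw_{ij}=d_i$. Then $\sum_{i<j}w_{ij}=1$, and
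\[
\omega_w=\prod_{i<j}\omega_{ij}^{\,w_{ij}}
\]
is a relative form over $\bar L$ with divisor $-D$. By \eqref{dist}, it has nonnegative value at every vertical valuation. These forms give an explicit version of the canonical bundle formula for rational curves \cite{Kaw}.

Suppose that the points are divided into classes, each carrying at most half of the total mass $\sum d_i$. Then there is a system of weights with $w_{ij}=0$ whenever $z_i$ and $z_j$ are in the same class. To see this, divide a circle into arcs of lengths $d_i$, with the arcs of each class consecutive. Let $w_{ij}$ be the length of the part of the $i$-th arc which is antipodal to the $j$-th.

\begin{lemma}\label{gain}
Suppose that all $d_i\le\frac34$. There is a relative form $\omega$ over $L$ with divisor $-D$ such that, for every vertical valuation $v$,
\begin{enumerate}
\item $v(\omega)\geq0$;
\item $v(\omega)\geq\frac1{128}$ if $v$ and $v|_L$ both have value group $\Z$ and $\kappa(v|_L)$ is not algebraically closed in $\kappa(v)$.
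\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $d_i'=d_i-\frac18d_i(2-d_i)$ are at most $\frac34$, and their sum is at least $\frac32$. Apply the circle construction to them, with one point in each class, and add $\frac18d_id_j$ for $i\ne j$. This gives a system of weights for $D$ with $w_{ij}\geq\frac18d_id_j$ for $i\neq j$. After averaging over the Galois group, $\omega=\omega_w$ is defined over $L$. It satisfies (1).

Let $v$ be as in (2). Let $L'$ be the strict henselisation of $L$ at $v|_L$, with uniformiser $t$. Then $Q_{L'}\cong\PP^1$. By the hypothesis on residue fields, $v$ has two different extensions $v_1,v_2$ to $L'(Q)$ which induce the given valuation on $L'$. Both have value group $\Z$.

Each $v_l$ is the Gauss valuation of a coordinate defined over $L'$. Indeed, start from a coordinate $z$ with $v_l(z)\geq0$. As long as its residue is that of a constant $b\in L'$, replace $z$ by $(z-b)/t$. If this never stopped, $z$ would be a limit of constants and the residue extension would be trivial, which it is not.

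By the theorem on elementary divisors, we may now choose $z$ so that $v_1$ and $v_2$ are the Gauss valuations of $z$ and $t^e/z$, where $e\geq1$. One of the sets $\{i:v(z_i)\geq e/2\}$ and $\{i:v(z_i)\le e/2\}$ has mass $S\geq1$. Exchanging $v_1$ and $v_2$ if necessary, we assume that it is the first, and call it $I$. By \eqref{dist}, $v_1(\omega_{ij})\geq\frac12$ for distinct $i,j\in I$. Hence
\[
v(\omega)=v_1(\omega)\geq\frac1{16}\sum_{\substack{i<j\\ i,j\in I}}d_id_j
=\frac1{32}\Big(S^2-\sum_{i\in I}d_i^2\Big)\geq\frac{S}{32}\Big(S-\frac34\Big)\geq\frac1{128}.\qedhere
\]
\end{proof}

The next lemma is a version, for forms, of the bound $\frac12$ of Han, Jiang and Luo \cite{HJL}.

\begin{lemma}\label{half}
Suppose that $Q$ has a smooth model over the ring of a valuation of $L$. Let $v_0$ be the order of vanishing along the special fibre. Suppose that all $d_i\le 1$, and that the closure of $D$ has multiplicity at most $1$ at every point of the special fibre. Then there is a relative form $\omega'$ over $L$ with divisor $-D$, such that $v(\omega')\geq0$ for every vertical $v$ and $v_0(\omega')\le\frac12$.
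\end{lemma}

\begin{proof}
Pass to the strict henselisation $L'$, with uniformiser $t$, and extend $v_0$ to $\bar L(Q)$. We first find weights with $v_0(\omega_w)\le\frac12$. Group the $z_i$ according to their reductions. If every class has mass at most $1$, the circle construction gives $v_0(\omega_w)=0$.

Otherwise choose a coordinate $z$ on the model over $L'$ such that the class of $0$ has mass greater than $1$. For $s>0$, let $\mu(s)$ be the mass of $\{i:v_0(z_i)\geq s\}$. The multiplicity of the closure of $D$ at $t=z=0$ is
\[
\sum_{v_0(z_i)>0}d_i\min\{1,v_0(z_i)\}=\int_0^1\mu(s)\,ds\le1 .
\]
So the largest $s_0$ with $\mu(s_0)>1$ satisfies $0<s_0<1$.

Now use the following classes. The points with $v_0(z_i)<s_0$, including $\infty$, form one class, of mass less than $1$. The other points are grouped by the residue of $z_i/t^{s_0}$. The class of residue zero has mass at most $1$, by maximality of $s_0$. Since $s_0\notin\Z$, the Galois group of $L'$ moves each of the remaining classes to a different class of the same mass. So these have mass at most $1$ too. Let $w$ be given by the circle construction.

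Let $b_i$ be the point of $[0,s_0]$ nearest to $v_0(z_i)$. If $w_{ij}\neq0$, then $v_0(\omega_{ij})=b_i+b_j-s_0$ by \eqref{dist}. Therefore
\[
v_0(\omega_w)=\sum d_ib_i-s_0=\int_0^{s_0}\mu(s)\,ds-s_0\le\min\{1,2s_0\}-s_0\le\tfrac12 .
\]

It remains to descend to $L$. Write $\omega_w^{\,j}=h\eta$, where $\eta$ generates $H^0(Q,j(K_Q+D))$ and $h\in\bar L$. Let $h_l$ be the conjugates of $h$ over $L$, and let $\sigma_i$ be their elementary symmetric functions. By the Newton polygon, $v_0(\sigma_i)/i=\min_l v_0(h_l)$ for some $i$. Put $\omega'=(\sigma_i\eta^i)^{1/ij}$. Then $v_0(\omega')\le\frac12$. For any vertical $v$ we have $v(\sigma_i)/i\geq\min_lv(h_l)$. Each $(h_l\eta)^{1/j}$ is the form attached to a conjugate system of weights, so $v(\omega')\geq0$.
\end{proof}

We can now prove our substitute for Sarkisov's theorem. Put $\delta=\frac1{256}$.

\begin{proposition}\label{key}
Let $V$ be a smooth projective variety with $k(V)=K(C_1\times C_2)$, where $C_1$ and $C_2$ are conics over a field $K\supset k$ whose classes $\alpha_1,\alpha_2$ generate a subgroup $(\Z/2)^2$ of $\Br K$. Let $M_1,\dots,M_4$ be general members of a base point free linear system on $V$ which defines a generically finite map.

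There is a formal root $\omega$ of a rational pluricanonical form on $C_1\times C_2$ such that the following hold for every form $\Omega$ on $K$ and every valuation $v$ of $k(V)$.
\begin{enumerate}
\item If $v$ is trivial on $K$ and has value group $\Z$, then $a_{\omega\Omega}(v)\geq1-\frac12v(M_1+\dots+M_4)$.
\item If $v$ is nontrivial on $K$, then $a_{\omega\Omega}(v)\geq a_\Omega(v|_K)$.
\item If $v$ and $v|_K$ both have value group $\Z$, and $\alpha_1$ or $\alpha_2$ is ramified at $v|_K$, then $a_{\omega\Omega}(v)\geq a_\Omega(v|_K)+\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
After blowing up, we may assume that $V$ maps to a model of $K$. Let $F$ be the generic fibre. It is a smooth surface over $K$, and the linear system gives a nef and big class $M$ on it.

Run the $K_F$-MMP over $K$, first contracting the negative extremal rays on which $M$ is trivial, and then scaling by $M$. We obtain a birational morphism $\nu\colon F\to F_0$, a Mori fibre space $\pi\colon F_0\to C$ and a number $\lambda>0$. The divisor $K_{F_0}+\lambda\nu_*M$ is nef and trivial over $C$, and
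\begin{equation}\label{can}
K_F+\lambda M-\nu^*(K_{F_0}+\lambda\nu_*M)\quad\text{is effective and exceptional.}
\end{equation}

We determine the type of $\pi$ using the Brauer group; compare \cite{Kol}. The kernel of $\Br K\to\Br K(F)$ is $\Pic(F_{0,\bar K})^{\rm Gal}/\Pic(F_0)$. It contains $\alpha_1$ and $\alpha_2$, so it is not cyclic. Hence $C$ is not a point, and $\pi$ is a conic bundle over a smooth conic $C$. If $\pi$ had a singular fibre, $\Pic(F_{0,\bar K})^{\rm Gal}$ would be generated by $K_{F_0}$ and the class of a fibre. If $C$ had a $K$-point, the primitive class of a fibre would lie in $\Pic(F_0)$. In either case the kernel would be cyclic. So $\pi$ is smooth, and every closed point of $C$ has degree at least two.

Let $L=K(C)$ and let $Q$ be the generic fibre of $\pi$. We have $\lambda=2/\deg M|_Q\le2$. The $M_i$ are irreducible and have positive degree on $Q$, so they are horizontal over $C$. Put
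\[
D_F=\tfrac\lambda4(M_1+\dots+M_4)|_F,\qquad D_0=\nu_*D_F,\qquad D=D_0|_Q .
\]
The divisor $D_F$ has simple normal crossings and coefficients at most $\frac12$. Thus $(F,D_F)$ is canonical, and by \eqref{can} so is $(F_0,D_0)$. In particular $D_0$ has multiplicity at most $1$ everywhere.

Let $\xi$ be a relative form on $Q$ with divisor $-D$ and nonnegative vertical values. As a root of a section of a multiple of $K_{F_0/C}$, it has divisor $-D_0+\pi^*\Theta(\xi)$. The coefficient of $\Theta(\xi)$ at a closed point of $C$ is the value of $\xi$ along the fibre over that point, so $\Theta(\xi)\geq0$. Moreover $K_{F_0}+D_0\sim_\Q\pi^*(K_C+\Theta(\xi))$ is nef. Hence $\deg\Theta(\xi)=2\rho$, where $\rho\geq1$ is independent of $\xi$. Since closed points have degree at least two, the coefficients of $\Theta(\xi)/\rho$ are at most $1$, and at most one of them exceeds $\frac12$.

Take $\xi$ as in Lemma \ref{gain}. If $\Theta(\xi)/\rho$ has a coefficient greater than $\frac12$, take $\xi'$ as in Lemma \ref{half} for the corresponding point of $C$. Otherwise let $\xi'=\xi$. Put
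\[
\omega_1=(\xi\xi')^{1/2},\qquad D'=\Theta(\omega_1)/\rho .
\]
Then $D'$ has degree $2$ and coefficients at most $\frac34$. Apply Lemma \ref{gain} to the conic $C$ over $K$ and the divisor $D'$. This gives a relative form $\omega_2$. We set $\omega=\omega_1\omega_2$.

On $F_0$ we have $\dv\omega=-D_0+\pi^*(\Theta(\omega_1)-D')\geq-D_0$. By \eqref{can}, $\dv\omega\geq-D_F$ on the smooth surface $F$. This gives (1).

If $v$ is nontrivial on $K$, then
\[
a_{\omega\Omega}(v)=v(\omega_1)+v|_L(\omega_2)+a_\Omega(v|_K).
\]
The first two terms are nonnegative, which gives (2).

In the situation of (3), the nonzero residue of some $\alpha_i$ at $v|_K$ becomes trivial in $\kappa(v)$, because $\alpha_i$ vanishes in $\Br k(V)$ and the ramification index is one. So $\kappa(v|_K)$ is not algebraically closed in $\kappa(v)$. The same then holds for one of the two steps $\kappa(v|_K)\subset\kappa(v|_L)\subset\kappa(v)$. By Lemma \ref{gain}, either $v|_L(\omega_2)\geq\frac1{128}$ or $v(\omega_1)\geq\frac12v(\xi)\geq\frac1{256}$.
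\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 2. Put $\widetilde X=Y/\Gamma$, $K=k(P)^\Gamma$ and $K_0=k(P)^G$. Then $K/K_0$ is quadratic and $k(\widetilde X)=k(X)\cdot K$. Let $\Phi_1,\Phi_2\subset P$ be the divisors $\sum u_i^d=0$ and $\sum u_i'^{\,d}=0$, and put $\Phi=\Phi_1+\Phi_2$. Both divisors are irreducible and $\Gamma$-invariant, and $\tau$ exchanges them. No nontrivial element of $G$ fixes a divisor of $P$ pointwise.

The two factors of $Y$ give two conic bundles over $P$ with $\Gamma$-action. Their generic fibres descend to conics $C_1,C_2$ over $K$, and $k(\widetilde X)=K(C_1\times C_2)$. Over the generic point of $\Phi_1$, the first bundle has regular total space, and its fibre consists of the lines $x=0$ and $y=0$. Odd permutations exchange these lines. Hence the class $\alpha_1$ of $C_1$ is ramified at the valuation of $K$ given by $\Phi_1$. It is unramified at $\Phi_2$, where the bundle is smooth. The same holds with the indices reversed. So $\alpha_1$ and $\alpha_2$ generate $(\Z/2)^2$, and Proposition \ref{key} applies.

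We need a form on the base. It exists because the twisted action of $A$ leaves invariant many monomials of degree much smaller than $d$.

\begin{lemma}\label{base}
Let $N>0$. If $q$ is large enough in terms of $m$ and $N$, there are a form $\Omega$ on $K_0$ and a nonconstant $\psi\in K_0$ with the following property. Let $w$ be a valuation of $k(P)$ which takes integer values on $K_0$.
\begin{enumerate}
\item If $w=e\cdot\ord_{\Phi_i}$, then $e$ is an integer, $w(\psi)\geq0$ and $a_\Omega(w)\geq e(1-\delta)$.
\item Otherwise $a_\Omega(w)\geq1+N\max\{0,-w(\psi)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb T\subset P$ be the open torus, $\partial$ its reduced boundary, and $\eta$ a translation invariant volume form on $\mathbb T$. The form $\eta$ is $G$-invariant. Indeed, a permutation acts by the same sign on both factors, and $\tau$ acts trivially because $m-1$ is even. The function
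\[
\varphi=\frac{(\sum u_i^d)^m(\sum u_i'^{\,d})^m}{(\prod u_iu_i')^d}
\]
is also $G$-invariant, and $\dv\varphi=m\Phi-d\,\partial$.

The $2m-2$ monomials
\begin{equation}\label{mon}
\Big(\frac{u_iu_i'}{u_mu_m'}\Big)^{p},\qquad\Big(\frac{u_iu_m'}{u_mu_i'}\Big)^{q}\qquad(1\le i<m)
\end{equation}
are $A$-invariant, since $d$ divides $p(1+c)$ and $q(1-c)$. They are multiplicatively independent. They generate a lattice on which $G/A=S_m\times\Z/2$ acts faithfully, by matrices independent of $p$ and $q$. Choose an element $\chi$ of this lattice with trivial stabiliser, whose coordinates depend only on $m$, and put
\[
\psi=\prod_{g\neq g'\in G/A}(g\chi-g'\chi).
\]
This is a nonzero $G$-invariant regular function on $\mathbb T$. We have $\dv\psi\geq-bp\,\partial$ for a constant $b=b(m)$. Since $A$ acts freely on $\mathbb T$, the function $\psi$ vanishes at every point of $\mathbb T$ with nontrivial stabiliser in $G$. Such points exist, so $\psi$ is not constant.

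Put $\Omega=\psi\,\varphi^{-\delta/m}\,\eta$, and let $a=a_\eta(w)$. Then
\[
a_\Omega(w)=a-\delta\, w(\Phi)+w(\psi)+\frac{\delta d}m\,w(\partial).
\]
The number $a$ is the log discrepancy of $w$ with respect to $(P,\partial)$. It is an integer, because $\eta$ is an ordinary canonical form on $K_0$. It satisfies $a\geq w(\Phi)$, because $\partial+\Phi$ has simple normal crossings. Part (1) follows from the formula and the fact that $P\to P/G$ is unramified along $\Phi_i$. We prove (2).

Suppose first that $w(\partial)=0$. Then $a\geq1$ and $w(\psi)\geq0$, and we must show that $a_\Omega(w)\geq1$. This is clear if $a\geq2$ or $w(\psi)\geq1$. If $a=1$ and $w(\psi)=0$, then $G$ acts freely at the generic point of the centre of $w$, so $\mathbb T/G$ is smooth there. As $a=1$, the valuation $w$ is the order along a prime divisor of $\mathbb T$. This divisor is not a component of $\Phi$, so $a_\Omega(w)=1$.

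Suppose now that $w(\partial)>0$. Then $w$ is nonzero on one of the monomials \eqref{mon}. They lie in $k(P)^A$, which has degree $2\cdot m!$ over $K_0$, and their divisors lie between $-p\,\partial$ and $p\,\partial$. Hence $p\,w(\partial)\geq1/(2\cdot m!)$. Take $q$ so large that
\[
2\delta q/m\geq(N+1)b+2\cdot m!\,.
\]
Then
\[
a_\Omega(w)\geq\Big(\frac{2\delta q}m-b\Big)p\,w(\partial)\geq1+Nbp\,w(\partial)\geq1+N\max\{0,-w(\psi)\}.\qedhere
\]
\end{proof}

\begin{theorem}\label{degree}
Let $N$ and $q$ be as in Lemma \ref{base}. If $X'$ is a smooth projective variety birational to $X_{p,q}$ and $M$ is very ample on $X'$, then
\[
(K_{X'}+2M)\cdot M^{n-1}\geq N .
\]
\end{theorem}

\begin{proof}
Choose a smooth projective model $V$ of $\widetilde X$ with a morphism to $X'$. Let $M_1,\dots,M_4$ be general members of $|M|$. Apply Proposition \ref{key} to their pullbacks to obtain $\omega$, and let $\Omega$ and $\psi$ be as in Lemma \ref{base}.

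Let $E$ be a prime divisor on $X'$, and let $v$ be any extension of $\ord_E$ to $k(\widetilde X)$. We claim that
\begin{equation}\label{final}
a_{\omega\Omega}(v)\geq1+N\max\{0,-\ord_E\psi\}-\tfrac12\ord_E(M_1+\dots+M_4).
\end{equation}

Suppose that $v$ is trivial on $K$. Then $\ord_E\psi=0$. Since $k(\widetilde X)=k(X)\cdot K$, the valuation $v$ is unramified over $\ord_E$, and the claim is part (1) of Proposition \ref{key}.

If $v$ is nontrivial on $K$, extend $v|_K$ to a valuation $w$ of $k(P)$. It takes integer values on $K_0\subset k(X)$. Unless $w=e\cdot\ord_{\Phi_i}$, the claim follows from Proposition \ref{key}(2) and Lemma \ref{base}(2).

Suppose finally that $w=e\cdot\ord_{\Phi_i}$. Then $\ord_E\psi\ge0$, and it is enough to show that $a_{\omega\Omega}(v)\geq1$. If $e\geq2$, then $a_{\omega\Omega}(v)\geq2(1-\delta)\geq1$. Let $e=1$. The extension $K/K_0$ is unramified at $\Phi_i$, so $v$ is unramified over $\ord_E$. Thus $v$ and $v|_K$ both have value group $\Z$, and Proposition \ref{key}(3) gives $a_{\omega\Omega}(v)\geq(1-\delta)+\delta=1$. This proves \eqref{final}.

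The form $\Xi=(\omega\Omega\cdot\tau^*(\omega\Omega))^{1/2}$ descends to $k(X)$. Applying \eqref{final} to $v$ and to its conjugate under $\tau$, we find on $X'$ that
\[
\dv\Xi+\tfrac12(M_1+\dots+M_4)\geq N\,(\psi)_\infty .
\]
The left hand side is $\Q$-linearly equivalent to $K_{X'}+2M$. The polar divisor $(\psi)_\infty$ is a nonzero effective integral divisor, so its degree is at least one. Intersecting with $M^{n-1}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Lemma \ref{sing} and Proposition \ref{isolated}, each $X_{p,q}$ is an isolated $\Q$-Fano $n$-fold with Picard number one.

Consider a birationally bounded class of $n$-folds. By resolution of singularities and Noetherian induction on the base, its members are birational to fibres of finitely many smooth projective families. Fix a relatively very ample divisor $M$ on each family. The number $(K+2M)\cdot M^{n-1}$ takes finitely many values on the fibres. Choose $N$ greater than all of them. By Theorem \ref{degree}, the class contains no variety birational to $X_{p,q}$ once $q$ is large enough. This proves the theorem. The corollary follows, since the deformation class of $X_{p,q}$ has no other member.
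\end{proof}

\end{document}
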